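\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ep}{\epsilon}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SpF}{\mathrm{Sp}\mathcal{F}_{2n}^{\bi}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\relint}{relint}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
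\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}

\begin{document}
\title[Symmetric degenerations and the PBW locus]{Symmetric degenerations and the symplectic PBW locus: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main results of Boos, Cerulli Irelli, Fang and Fourier on linear degenerate symplectic flag varieties. The equivalence of three degeneration orders on symmetric representations is reduced to a parity argument. The four realizations of a variety in the PBW locus are identified without passing through type $A$, and without bases or relations for the degenerate modules. For the second result, two definitions have to be corrected.
\end{abstract}

\maketitle

\section{Introduction}

A representation of the equioriented quiver $\vec A_n$ is a chain of linear maps, and its subrepresentations of a given dimension vector form a projective variety. A chain of isomorphisms gives a flag variety. Letting the ranks drop gives the linear degenerations studied in \cite{CFFFR}. Boos, Cerulli Irelli, Fang and Fourier \cite{BCFF} began the study of the symplectic analogue of this family. They proved one theorem about the orbits in its base and another about a distinguished set of fibres. We give simpler proofs of both.

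The base consists of $\ee$-representations, that is, representations with a compatible symmetric ($\ee=1$) or skew-symmetric ($\ee=-1$) form. The type $(\vec A_n,\ee)$ is called \emph{split} if $\ee=(-1)^n$. Write $r^M$ for the rank sequence of $M$ and put $\sigma(i)=n+1-i$. The first result is the following (Theorems~\ref{Thm:Exist} and~\ref{Thm:Orders}).

\begin{thmA}
\begin{enumerate}
\item A representation $M$ can be made into an $\ee$-representation if and only if $r^M_{i,j}=r^M_{\sigma(j),\sigma(i)}$ for all $i\le j$ and, in the split types, all $r^M_{i,\sigma(i)}$ are even.
\item For $\ee$-representations $M,N$ of split type on the same space, the following are equivalent: $N$ is in the closure of the orbit of $M$ under graded isometries; symmetric cuts and shifts lead from $M$ to $N$; $r^M\ge r^N$.
\end{enumerate}
\end{thmA}

Without the form, part (2) is due to Abeasis and Del Fra \cite{AD}. Boos and Cerulli Irelli \cite{BC} compared symmetric and ordinary degenerations for all symmetric quivers of type $A$, using Auslander--Reiten theory and Bongartz's cancellation theorem. The proof in \cite{BCFF} computes the ranks of generic quotients and of generic isotropic subquotients, and uses results of \cite{BC,DW}. Kinser, Lanini and Rajchgot \cite{KLR} describe the orbit closures through symmetric varieties and the Bruhat order on involutions; see \cite{CCT} for the related rank order on partial fixed-point-free involutions.

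Our proof uses only the decomposition of a representation into segments. A cut or a shift lowers the ranks by one on a rectangle. We take a smallest rectangle on which this can be done without going below $r^N$. Parity then shows that there is also room for the mirror image of the rectangle, even where the two overlap.

The fibres in the PBW locus are varieties $\SpF$ indexed by subsets $\bi\subseteq[n-1]$. The second result is the following (Theorem~\ref{Thm:Iso} and Corollary~\ref{Cor:Geom}).

\begin{thmB}
The variety $\SpF$ is isomorphic to a Lagrangian quiver Grassmannian, to a symplectic Schubert variety $X_{w_\bi}$, and to the degenerate flag variety $\mathcal F^\bd(\rho)$ for every $\bd$ in the relative interior of a cone $F^\bi$. It is irreducible, reduced, normal, Cohen--Macaulay and Frobenius split, and its singularities are rational.
\end{thmB}

The word $w_\bi$ printed in \cite{BCFF} lacks a factor, and the cone $F^\bi$ printed there lacks some equations. We prove Theorem~B with these definitions corrected. Remark~\ref{Rem:Corr} shows that the statement fails without either correction.

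For $\bi=[n-1]$, Theorem~B goes back to \cite{FFL,CL}. In \cite{BCFF}, following \cite{CL}, the Schubert variety is found in type $A$ and then folded. The comparison with $\mathcal F^\bd(\rho)$ is taken from \cite{EFFS}, which extends \cite{CLL} and uses the defining relations of Demazure modules. We apply the embedding of \cite{CL} directly in type $C$, so that no involutions have to be compared. We replace the relations by the equality of two Euler characteristics. Comparing line bundles on the degenerate and the classical flag variety is an idea from the Borel--Weil theorem of \cite{FFL}. There the structure of the degenerate modules is an input, whereas here it is deduced. Beyond general algebraic geometry and Lie theory, we use only the textbook facts (S1) and (S2) of Section~\ref{Sec:Schubert}.

Section~\ref{Sec:Quiver} proves Theorem~A. Section~\ref{Sec:PBW} introduces the varieties of Theorem~B, and Section~\ref{Sec:Proof} shows that they are isomorphic. Section~\ref{Sec:Algo} illustrates the algorithm contained in the proof of Theorem~A.

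\section{Symmetric representations of equioriented quivers}\label{Sec:Quiver}

The base field is $\CC$. All intervals are intervals of integers, and $[n]=[1,n]$.

\subsection{Recollection: segments, cuts and shifts}

We view a representation $M$ of $\vec A_n$ as a graded space $M^0=M_1\oplus\dots\oplus M_n$ with an endomorphism $f$ of degree one. It is a direct sum of \emph{segments} $U_{i,j}$, $1\le i\le j\le n$, with multiplicities $m^M_{i,j}$. Here $U_{i,j}$ has a basis $v,fv,\dots,f^{j-i}v$ with $v$ of degree $i$. We put $U_{i,i-1}=0$.

For $k\le\ell$, let $r^M_{k,\ell}$ be the rank of $f^{\ell-k}:M_k\to M_\ell$; it is zero if $k=0$ or $\ell=n+1$. It counts the segments containing $[k,\ell]$. Hence, for $k\le k'\le\ell'\le\ell$,
\begin{equation}\label{Eq:Box}
r_{k',\ell'}-r_{k,\ell'}-r_{k',\ell}+r_{k,\ell}=\sum_{k<i\le k',\ \ell'\le j<\ell}m_{i,j}.
\end{equation}
In particular the ranks determine the multiplicities.

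For $a<b\le c+1\le d$, consider the replacement of direct summands
\begin{equation}\label{Eq:Move}
U_{a,d}\oplus U_{b,c}\ \rightsquigarrow\ U_{a,c}\oplus U_{b,d}.
\end{equation}
It is called a \emph{cut} if $b=c+1$ and a \emph{shift} otherwise. The next lemma is classical \cite{AD}.

\begin{lem}\label{Lem:Move}
Let $X'$ arise from $X$ by \eqref{Eq:Move}, and put $R=[a,b)\times(c,d]$. Then $r^{X'}=r^X-\one_R$. Moreover, $X'$ is isomorphic to the limit of $X$ under a one-parameter subgroup of $\prod_i\GL(X_i)$.
\end{lem}

\begin{proof}
The rank $r_{k,\ell}$ drops by $(\one_{a\le k}-\one_{b\le k})(\one_{\ell\le d}-\one_{\ell\le c})$, which is the first claim. Let $x,y$ generate $U_{a,d},U_{b,c}$, with $y=0$ for a cut. Then $f^{b-a}x+y$ generates a copy of $U_{b,d}$ in $U_{a,d}\oplus U_{b,c}$, with quotient $U_{a,c}$. Let $z\in\CC^*$ act by $z$ on this copy and trivially on a graded complement. The limit for $z\to0$ is the direct sum of the subrepresentation and the quotient.
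\end{proof}

\subsection{\texorpdfstring{$\ee$}{epsilon}-representations and their normal form}

Fix $\ee=\pm1$. An \emph{$\ee$-representation} is a representation with a non-degenerate bilinear form such that $M_i\perp M_j$ for $j\ne\sigma(i)$ and
\[
\langle v,w\rangle=\ee\langle w,v\rangle,\qquad \langle fv,w\rangle=-\langle v,fw\rangle .
\]
On a given graded space, a form with the first two properties is unique up to graded base change. We denote its group of graded isometries by $H$.

The dual $\nabla X$ of a representation $X$ has the spaces $(\nabla X)_i=X_{\sigma(i)}^*$ and the endomorphism $-f^*$. Thus $\nabla U_{i,j}\cong U_{\sigma(j),\sigma(i)}$. The natural pairing turns
\[
\HH(X):=X\oplus\nabla X
\]
into an $\ee$-representation in which both summands are isotropic. If an $\ee$-representation is the direct sum of isotropic subrepresentations $A$ and $B$, then it is isometric to $\HH(A)$ and to $\HH(B)$. In particular, replacing a summand of $X$ by its dual does not change $\HH(X)$ up to isometry.

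For $v,w\in M_i$ and $p=\sigma(i)-i\ge0$, we have $p\equiv n-1 \pmod 2$ and
\begin{equation}\label{Eq:Alt}
\langle f^pv,w\rangle=(-1)^{n-1}\ee\,\langle f^pw,v\rangle .
\end{equation}
So in the split types this form on $M_i$ is alternating.

\begin{thm}\label{Thm:Exist}
A representation $M$ admits the structure of an $\ee$-representation if and only if $r^M_{i,j}=r^M_{\sigma(j),\sigma(i)}$ for all $i\le j$ and, in the split types, $r^M_{i,\sigma(i)}$ is even for all $i\le\sigma(i)$.
\end{thm}

\begin{proof}
The conditions are necessary because $M\cong\nabla M$ and alternating forms have even rank. Conversely, assume that they hold. By \eqref{Eq:Box} we have $m_{i,j}=m_{\sigma(j),\sigma(i)}$ and
\[
m_{i,\sigma(i)}=r_{i,\sigma(i)}-2r_{i-1,\sigma(i)}+r_{i-1,\sigma(i-1)} .
\]
In the split types this number is even, so $M\cong X\oplus\nabla X$ for some $X$. In the other types there may be further summands $U_{i,\sigma(i)}$. Each of them carries the required form $\langle f^av,f^bv\rangle=(-1)^b\delta_{a+b,\sigma(i)-i}$.
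\end{proof}

The following lemma is known \cite{DW}. We prove it by the usual method of splitting off a longest Jordan chain.

\begin{lem}\label{Lem:Normal}
In the split types, every $\ee$-representation $M$ is isometric to some $\HH(X)$. Its isometry class is determined by $r^M$.
\end{lem}

\begin{proof}
Let $M\neq0$ and let $p\ge 0$ be maximal with $f^p\ne0$. Choose homogeneous $v,w$ with $\langle f^pv,w\rangle=1$. By \eqref{Eq:Alt}, the subrepresentations $A$ and $B$ generated by $v$ and $w$ are isotropic. For degree reasons, $\langle f^av,f^bw\rangle=(-1)^b\delta_{a+b,p}$. So $A\oplus B\cong\HH(A)$ is non-degenerate, and we conclude by induction on its orthogonal complement. The ranks of $M$ determine the segments of $X$ up to replacing some of them by their duals, which gives the second claim.
\end{proof}

\subsection{Symmetric degenerations}

For the rest of this section the type is split.

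\begin{definition}
A \emph{symmetric cut} (or \emph{shift}) consists of a cut (or shift) together with the dual operation on the dual segments. In other words, it replaces $\HH(X)$ by $\HH(X')$, where $X'$ arises from $X$ by \eqref{Eq:Move}.
\end{definition}

By Lemma~\ref{Lem:Move}, its effect on the ranks is
\begin{equation}\label{Eq:Drop}
r^{\HH(X')}=r^{\HH(X)}-\one_R-\one_{R^\sigma},\qquad R^\sigma:=\{(\sigma(\ell),\sigma(k))\mid (k,\ell)\in R\}.
\end{equation}

\begin{thm}\label{Thm:Orders}
Let $M,N$ be $\ee$-representations of split type with the same underlying graded space and form. The following are equivalent:
\begin{enumerate}
\item $N\in\overline{H\cdot M}$;
\item up to isomorphism, $N$ arises from $M$ by finitely many symmetric cuts and shifts;
\item $r^M\ge r^N$ entrywise.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem~\ref{Thm:Orders}}

The implication (1)$\Rightarrow$(3) is the semicontinuity of rank. For (2)$\Rightarrow$(1), note that $g\in\prod_i\GL(X_i)$ acts on $\HH(X)$ by the isometry $g\oplus(g^*)^{-1}$. So Lemma~\ref{Lem:Move} exhibits $\HH(X')$ as the limit of $\HH(X)$ under a one-parameter subgroup of $H$. By Lemma~\ref{Lem:Normal}, isomorphic $\ee$-representations lie in the same $H$-orbit, and (1) follows.

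The implication (3)$\Rightarrow$(2) follows from the next lemma by induction on the sum of the entries of $r^M-r^N$.

\begin{lem}\label{Lem:Key}
If $r^M\ge r^N$ and $r^M\ne r^N$, then some symmetric cut or shift leads from $M$ to an $\ee$-representation $M'$ with $r^{M'}\ge r^N$.
\end{lem}

\begin{proof}
Put $D=r^M-r^N$ and $\mu=m^M-m^N$. These satisfy \eqref{Eq:Box}, and $D_{k,k}=0$ for all $k$. Choose $(a,d)$ with $D_{a,d}>0$ and $d-a$ maximal. Then $a<d$ and $\mu_{a,d}=D_{a,d}>0$, so $U_{a,d}$ is a summand of $M$.

Call a pair $(b,c)$ with $a<b\le c+1\le d$ \emph{admissible} if $D$ is positive on $R_{b,c}:=[a,b)\times(c,d]$ and $U_{b,c}$ is a summand of $M$. The second condition is vacuous for $b=c+1$.

\smallskip
\emph{Step 1: admissible pairs exist.} This is the familiar argument behind the rank criterion for the Bruhat order; compare \cite[\S10.5]{Fu}. Take the largest $c\in[a,d)$ with $D_{a,c}=0$. Then $D$ is positive on $R_{a+1,c}$. Take the largest $b\in(a,c+1]$ such that $D$ is positive on $R_{b,c}$. If $b=c+1$, we are done. Otherwise $D_{b,\ell}=0$ for some $\ell\in(c,d]$, and \eqref{Eq:Box} gives
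\[
\sum_{a<i\le b,\ c\le j<\ell}\mu_{i,j}=D_{b,c}+D_{a,\ell}>0 .
\]
So $m^M_{i,j}>0$ for some $(i,j)$ in this range. This pair is admissible because $R_{i,j}\subseteq R_{b,c}$.

\smallskip
\emph{Step 2: a smallest rectangle leaves room for its mirror image.} Choose an admissible pair $(b,c)$ for which $R=R_{b,c}$ is as small as possible. Then
\begin{equation}\label{Eq:Empty}
m^M_{i,j}=0\qquad\text{for }a<i<b,\ c<j<d,
\end{equation}
since otherwise $(i,j)$ would be admissible with a smaller rectangle. We claim that $D\ge\one_R+\one_{R^\sigma}$. By the symmetry in Theorem~\ref{Thm:Exist}, $D$ is positive on $R\cup R^\sigma$. It remains to show that $D_{k,\ell}\ge2$ for $(k,\ell)\in R\cap R^\sigma$.

Let $x\le y$ be the numbers $k,\sigma(\ell)$ in increasing order. Then $x,y\in[a,b)$ and $\sigma(x),\sigma(y)\in(c,d]$. So $D_{x,\sigma(x)}$ and $D_{y,\sigma(y)}$ are positive, and they are even by Theorem~\ref{Thm:Exist}. Moreover $D_{x,\sigma(y)}=D_{y,\sigma(x)}=D_{k,\ell}$. Now \eqref{Eq:Box} and \eqref{Eq:Empty} give
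\[
D_{x,\sigma(x)}+D_{y,\sigma(y)}-2D_{k,\ell}=\sum_{x<i\le y,\ \sigma(y)\le j<\sigma(x)}\mu_{i,j}\ \le\ 0 .
\]
Hence $2D_{k,\ell}\ge2+2$, which proves the claim.

\smallskip
\emph{Step 3: the move.} Write $M\cong\HH(X)$. The summands $U_{a,d}$ and $U_{b,c}$ of $M$ have different lengths. So, after dualizing some segments of $X$, we may assume that $U_{a,d}\oplus U_{b,c}$ is a summand of $X$. Let $X'$ be the result of \eqref{Eq:Move}. By \eqref{Eq:Drop} and Step~2, $M'=\HH(X')$ satisfies $r^{M'}\ge r^N$.
\end{proof}

\section{The varieties of the PBW locus}\label{Sec:PBW}

Fix $\bi=\{i_1<\dots<i_t\}\subseteq[n-1]$ and put
\[
m=n+t,\qquad h_k=|\bi\cap[k-1]|,\qquad \ell_k=k+h_k\qquad(k\in[n]).
\]
Let $V$ be a symplectic space with basis $v_1,\dots,v_{2n}$. We write $\bar a=2n+1-a$. The form satisfies $\omega(v_a,v_{\bar a})=1$ for $a\le n$, and $\omega(v_a,v_b)=0$ for $b\neq\bar a$. Let $\mathrm{pr}_a$ be the coordinate projection that kills $v_a$. For $k\in[n-1]$, put $f_k=\mathrm{pr}_{k+1}$ if $k\in\bi$ and $f_k=\mathrm{id}$ otherwise. With $\LG(V)$ the Lagrangian Grassmannian, define
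\[
Z=\prod_{k<n}\Gr_k(V)\times\LG(V),\qquad
\SpF=\{(V_k)\in Z\mid f_kV_k\subseteq V_{k+1}\text{ for }k<n\}.
\]

\subsection{Lagrangian quiver Grassmannians}

We use the quiver $\vec A_{2n-1}$ with $\ee=-1$, which is a split type. Put $\be=(1,2,\dots,2n-1)$. For an $\ee$-representation $M$, let $\Lag_\be(M)$ be the variety of subrepresentations $N=N^\perp$ of dimension vector $\be$. With $P_k=U_{k,2n-1}$, set
\[
M^\bi=P_1^{\oplus(n-t)}\oplus\bigoplus_{k\in\bi}(P_{k+1}\oplus P_{2n-k}).
\]

\subsection{Schubert varieties}\label{Sec:Schubert}

Let $W$ be a symplectic space with a basis $e_1,\dots,e_{2m}$ of the same kind, and let $E_j$ be the span of $e_1,\dots,e_j$. The Weyl group of $\Sp(W)$ acts on $[2m]$ by $s_m=(m,m+1)$ and $s_j=(j,j+1)(2m-j,2m+1-j)$ for $j<m$. Define
\[
w_\bi=g_m\cdots g_{t+1}\,u_{n-1}\cdots u_1,\qquad g_j=s_j\cdots s_m,\qquad u_j=s_{h_j+1}\cdots s_{h_j+j}.
\]
Consider the variety of isotropic flags $W_1\subset\dots\subset W_n\subset W$ with $\dim W_k=\ell_k$, and its Schubert varieties $X_w$ with respect to $E_\bullet$. We use two standard facts.
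\begin{itemize}
\item[(S1)] $X_w$ is the set of flags with $\dim(W_k\cap E_j)\ge|w([\ell_k])\cap[j]|$ for all $k,j$. See \cite[\S10.5]{Fu} and \cite[Chapter~6]{LR}.
\item[(S2)] $X_w$ is irreducible, normal and Cohen--Macaulay with rational singularities, and it is Frobenius split in positive characteristic. For the embedding in $\PP(\bigotimes_k\Lambda^{\ell_k}W)$, every section of $\mathcal O(1)$ on $X_w$ is the restriction of a linear form, and the higher cohomology of $\mathcal O(1)$ vanishes. See \cite[Chapters~2 and~3]{BK}.
\end{itemize}

\subsection{Degenerate highest weight orbits}

Let $\n_-\subset\mathfrak{sp}(V)$ consist of the strictly lower triangular matrices. The set $\Phi^+$ of positive roots consists of $\ep_a-\ep_b$ for $a<b\le n$ and $\ep_a+\ep_b$ for $a\le b\le n$. The corresponding basis vectors $y_\beta$ of $\n_-$ are
\[
y_{\ep_a-\ep_b}:\ v_a\mapsto v_b,\ v_{\bar b}\mapsto-v_{\bar a};\qquad
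y_{\ep_a+\ep_b}:\ v_a\mapsto v_{\bar b},\ v_b\mapsto v_{\bar a}.
\]
The cone $F^\bi$ consists of the functions $\bd:\Phi^+\to\mathbb R$ with the following properties. Here $a<b$, and $\eta$ runs through those elements of $\{\pm\ep_1,\dots,\pm\ep_n\}$ for which $\ep_b+\eta\in\Phi^+$.
\begin{itemize}
\item[(C1)] $\bd(\ep_a-\ep_b)+\bd(\ep_b+\eta)\ge\bd(\ep_a+\eta)$, with equality if $b-1\notin\bi$.
\item[(C2)] $\bd(\ep_a+\eta)-\bd(\ep_b+\eta)$ does not depend on $\eta$.
\end{itemize}

Let $V(\rho)=U(\n_-)v_\rho$ be the simple module whose highest weight $\rho$ is the sum of the fundamental weights. Giving $y_\beta$ the degree $\bd(\beta)$ defines increasing filtrations on $\n_-$, on $U(\n_-)$ and on $V(\rho)$. We get a graded Lie algebra $\n_-^\bd$, with unipotent group $N^\bd$, and a graded module $V^\bd(\rho)=U(\n_-^\bd)v_\rho^\bd$ of the same dimension as $V(\rho)$. Put
\[
\mathcal F^\bd(\rho)=\overline{N^\bd\cdot[v_\rho^\bd]}\subseteq\PP(V^\bd(\rho)).
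\]

\subsection{The isomorphism theorem}

\begin{thm}\label{Thm:Iso}
There are isomorphisms between
\begin{enumerate}
\item $\SpF$;
\item $\Lag_\be(M^\bi\oplus\nabla M^\bi)$;
\item $X_{w_\bi}$;
\item $\mathcal F^\bd(\rho)$, for any $\bd\in\relint(F^\bi)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{Cor:Geom}
These varieties are irreducible, normal, Cohen--Macaulay and Frobenius split, and they have rational singularities. The incidence equations of \textup{(1)} and \textup{(2)} define reduced schemes.
\end{cor}

As usual, Frobenius splitting refers to the same varieties in positive characteristic. The isomorphisms between (1), (2) and (3) constructed below make sense over any algebraically closed field.

\begin{rem}\label{Rem:Corr}
We explain the two corrections. Neither is used to define (1) or (2).

(a) The word printed in \cite{BCFF} is our $w_\bi$ without the factor $u_{n-1}\cdots u_{i_t+1}$. If $i_t<n-1$, it has fewer than $n^2$ letters. But $\dim\SpF=n^2$ by Lemma~\ref{Lem:Span}, so the factor is needed.

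(b) The cone in \cite{BCFF} is taken from \cite[\S3.1]{EFFS}. Condition (C1) is the list (PA) given there. Condition (C2) is the list (DO), except that the equations $d_{i,\bar k}+d_{j,\ell}=d_{i,\ell}+d_{j,\bar k}$ are now imposed also for $k<j$.

These extra equations cannot be dropped. For $n=2$ and $\bi=\{1\}$, the printed cone is cut out by two inequalities and no equations. Take an integral interior point $\bd$ that gives distinct degrees to the finitely many PBW monomials not killing $v_\rho$. Then $\n_-^\bd$ is abelian, and the non-zero vectors $\prod_\beta y_\beta^{a_\beta}v_\rho^\bd$ are linearly independent. So $\mathcal F^\bd(\rho)$ is the closure of the image of a monomial map, and a torus acts on it with a dense orbit.

On the other hand, $\SpF$ maps onto the smooth quadric threefold $\LG(V)$, with projective spaces as fibres. By Blanchard's lemma \cite[\S4.2]{BSU}, an action of a connected group descends along a proper morphism $\pi$ with $\pi_*\mathcal O=\mathcal O$. A dense torus orbit in $\SpF$ would therefore give one in the quadric. This is impossible, since the automorphism group of the quadric has rank two.
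\end{rem}

\section{Proof of Theorem~\ref{Thm:Iso}}\label{Sec:Proof}

Write $Y=\SpF$. Corollary~\ref{Cor:Geom} will follow from the theorem, (S2) and Lemma~\ref{Lem:Span}.

\subsection{\texorpdfstring{$(1)\cong(2)$}{(1) and (2)}}

Let $f_k^*$ be the adjoint of $f_k$ for $\omega$. For $k\in\bi$ it equals $\mathrm{pr}_{2n-k}$. Let $M$ be the representation with $V$ at each vertex and with the maps
\[
f_1,\ \dots,\ f_{n-1},\ -f_{n-1}^*,\ \dots,\ -f_1^*.
\]
Pairing $M_k$ with $M_{2n-k}$ by $\omega$ makes it an $\ee$-representation. It decomposes along the coordinate lines of $V$. For $k\in\bi$, the lines of $v_{k+1}$ and $v_{2n-k}$ contribute $\nabla P_{2n-k}\oplus P_{k+1}$ and $\nabla P_{k+1}\oplus P_{2n-k}$. Each other line contributes $P_1\cong\nabla P_1$. So $M$ is isometric to $\HH(M^\bi)$ by Lemma~\ref{Lem:Normal}.

The graded Lagrangian subspaces of dimension vector $\be$ are the tuples
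\[
(V_1,\dots,V_n,V_{n-1}^\perp,\dots,V_1^\perp),\qquad (V_k)\in Z.
\]
The conditions $f_kV_k\subseteq V_{k+1}$ and $f_k^*V_{k+1}^\perp\subseteq V_k^\perp$ are equivalent, also for families of subspaces. Hence $\Lag_\be(M)\cong Y$ as schemes.

\subsection{\texorpdfstring{$(1)\cong(3)$}{(1) and (3)}}\label{Sec:13}

Put $Q_k=E_{2n+h_k}/E_{h_k}$. Then $Q_n=E_t^\perp/E_t$ is symplectic, with basis $e_{t+1},\dots,e_{2n+t}$. Each of the families $(e_{2n+p})_{p\in[t]}$ and $(v_{i_p+1})_{p\in[t]}$ spans an isotropic subspace. So there is an isometry $\phi:Q_n\to V$ that sends basis vectors to basis vectors up to sign, with $\phi(e_{2n+p})=v_{i_p+1}$.

Put also $\phi(e_p)=v_{i_p+1}$ for $p\in[t]$. Then $\phi$ sends the basis $e_{h_k+1},\dots,e_{h_k+2n}$ of each $Q_k$ to a basis of $V$, and we use it to identify $Q_k$ with $V$. If $k\notin\bi$, the natural map $Q_k\to Q_{k+1}$ is the identity. If $k=i_p$, it kills $e_p$ and preserves the other basis vectors. In both cases it becomes $f_k$.

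Let $W_k\subseteq E_{2n+h_k}$ be the preimage of $V_k\subseteq Q_k$. This defines a closed embedding of $Z$ into $\prod_k\Gr_{\ell_k}(W)$. It maps $Y$ onto the set of isotropic flags with
\begin{equation}\label{Eq:Sandwich}
E_{h_k}\subseteq W_k\subseteq E_{2n+h_k}\qquad(k\in[n]).
\end{equation}
We claim that
\begin{equation}\label{Eq:Word}
w_\bi([\ell_k])=[h_k]\cup(2n+h_k-k,\ 2n+h_k].
\end{equation}
Granting this, the inequalities of (S1) for $j=h_k$ and $j=2n+h_k$ are exactly \eqref{Eq:Sandwich}. They imply the others, since $\dim(W_k\cap E_j)$ grows by at most one when $j$ does. So $Y$, with its reduced structure, is isomorphic to $X_{w_\bi}$.

It remains to check \eqref{Eq:Word}. The factors $u_j$ with $j<k$ preserve $[\ell_k]$. For $j\ge k$ we have $h_k\le h_j\le h_k+j-k$. So $u_j$ fixes $[h_k]$ and translates $(h_k+j-k,\,h_k+j]$ by one. Thus
\[
u_{n-1}\cdots u_1([\ell_k])=[h_k]\cup(h_k+n-k,\ h_k+n],
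\]
and the last interval lies in $(t,m]$. Next, $g_j$ translates $[j,m)$ by one, sends $m$ to $2m+1-j$, and fixes everything outside $[j,2m+1-j]$. Therefore $g_m\cdots g_{t+1}$ fixes $[t]$ and translates $(t,m]$ by $n$. This proves \eqref{Eq:Word}.

\subsection{\texorpdfstring{$(1)\cong(4)$}{(1) and (4)}}

Embed $Z$ into $\PP(T)$, where $T=\bigotimes_{k=1}^n\Lambda^kV$. Let $o=(o_k)\in Y$ be the standard flag, with $o_k$ spanned by $v_1,\dots,v_k$.

\begin{lem}\label{Lem:Span}
The scheme $Y$ is reduced of dimension $n^2$, and it spans a subspace of $T$ of dimension $\dim V(\rho)$.
\end{lem}

\begin{proof}
As in \cite{CFR,FFL}, we show that $Y$ is a local complete intersection. Let $\mathcal V_k$ be the tautological bundles on $Z$. The maps $f_k$ define a section of $\mathcal E=\bigoplus_{k<n}\mathcal Hom(\mathcal V_k,V/\mathcal V_{k+1})$ with zero scheme $Y$, and
\[
\dim Z-\operatorname{rk}\mathcal E=\sum_{k<n}k+\binom{n+1}2=n^2 .
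\]
The differential of the section at $o$ sends a tangent vector $(\xi_k)$, with $\xi_k\in\Hom(o_k,V/o_k)$, to
\[
\bigl((\xi_k-\xi_{k+1}|_{o_k})\bmod o_{k+1}\bigr)_{k<n}.
\]
This map is surjective: put $\xi_n=0$ and solve for $\xi_{n-1},\dots,\xi_1$ in turn. So $Y$ is smooth of dimension $n^2$ at $o$. It is irreducible by Section~\ref{Sec:13}. Hence the section is regular, and $Y$ is Cohen--Macaulay and generically reduced. It is therefore reduced.

The Koszul resolution now gives
\[
\chi(Y,\mathcal O(1))=\sum_p(-1)^p\chi\bigl(Z,\Lambda^p\mathcal E^*\otimes\mathcal O(1)\bigr).
\]
The right-hand side does not depend on $\bi$. For $\bi=\emptyset$, the variety $Y$ is the flag variety of $\Sp(V)$, so the common value is $\dim V(\rho)$ by the Borel--Weil--Bott theorem.

Finally, the embedding of Section~\ref{Sec:13} is induced by the linear injections $\Lambda^kQ_k\to\Lambda^{\ell_k}W$ given by the wedge product with $e_1\wedge\dots\wedge e_{h_k}$. By (S2), the span of $Y$ has dimension $h^0(Y,\mathcal O(1))=\chi(Y,\mathcal O(1))$.
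\end{proof}

We now map $V^\bd(\rho)$ onto this span. Mapping a degenerate module to a tensor product of fundamental ones is a standard device; see \cite{CFFFR,CLL,EFFS}.

\smallskip
\emph{Normalizing $\bd$.} Put $x_a=\frac12\bd(2\ep_a)$. Comparing $\eta=\ep_a$ with $\eta=\ep_b$ in (C2) gives $\bd(\ep_a+\ep_b)=x_a+x_b$. So the difference in (C2) equals $x_a-x_b$, and therefore
\[
\bd(\ep_a-\ep_b)=x_a-x_b+\gamma_b
\]
for numbers $\gamma_b$ that do not depend on $a$. Conversely, these formulas imply (C2). Condition (C1) says that $\gamma_b\ge0$, with equality if $b-1\notin\bi$. Thus $\bd\in\relint(F^\bi)$ means that $\gamma_b>0$ for all $b$ with $b-1\in\bi$. Subtracting a linear function from $\bd$ only shifts the filtration on each weight space. So we may assume that
\[
\bd(\ep_a-\ep_b)=\gamma_b,\qquad\bd(\ep_a+\ep_b)=0 .
\]

\smallskip
\emph{The action on $Y$.} Let $V^{(k)}$ be $V$ with the increasing filtration given by
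\[
\deg v_b=\gamma_b\quad\text{for }k<b\le n,\qquad \deg v_b=0\quad\text{otherwise}.
\]
The formulas for $y_\beta$ show that it raises degrees by at most $\bd(\beta)$. So $\gr V^{(k)}$, which we identify with $V$ through the basis, is an $\n_-^\bd$-module. The operator $\pi_k(y_\beta)$ by which $y_\beta$ acts is the component of $y_\beta$ of degree exactly $\bd(\beta)$.

The identity $V^{(k)}\to V^{(k+1)}$ is a filtered map of $\n_-$-modules, and its associated graded map is $f_k$. Hence $f_k$ intertwines $\pi_k$ and $\pi_{k+1}$. All degrees in $V^{(n)}$ are zero, so $\pi_n(y_\beta)\in\{y_\beta,0\}\subset\mathfrak{sp}(V)$. Therefore $N^\bd$ acts on $Y$, through $\pi_k$ on the $k$-th factor.

For $a\le n$ and $y\in\n_-$, the choice of degrees gives $\pi_a(y)v_a=yv_a$. This vector lies in the span of $v_{a+1},\dots,v_{2n}$. So if $y$ stabilizes $o$, then it kills $v_1,\dots,v_n$, and hence $y=0$. Thus the orbit $N^\bd\cdot o$ has dimension $n^2$, and it is dense in $Y$.

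\smallskip
\emph{Conclusion.} Filter $T$ as $\bigotimes_k\Lambda^kV^{(k)}$. The vector $\theta=\bigotimes_k(v_1\wedge\dots\wedge v_k)$ has degree zero and is a highest weight vector of weight $\rho$. So the embedding $V(\rho)\to T$ with $v_\rho\mapsto\theta$ is filtered. It induces a map of $\n_-^\bd$-modules
\[
\Gamma:V^\bd(\rho)\longrightarrow\gr T=\bigotimes_k\Lambda^k\gr V^{(k)}=T,\qquad v_\rho^\bd\mapsto\theta .
\]
The image of $\Gamma$ is $U(\n_-^\bd)\theta$. This is the span of $N^\bd\cdot\theta$, and by density it is the span of $Y$. By Lemma~\ref{Lem:Span}, its dimension is $\dim V(\rho)=\dim V^\bd(\rho)$. So $\Gamma$ is injective, and it maps $\mathcal F^\bd(\rho)$ isomorphically onto $\overline{N^\bd\cdot o}=Y$. This completes the proof of Theorem~\ref{Thm:Iso}. \qed

\section{Computing a chain of symmetric degenerations}\label{Sec:Algo}

The proof of Lemma~\ref{Lem:Key} is an algorithm. Take a longest segment $[a,d]$ with $D_{a,d}>0$, take a smallest admissible rectangle, perform the symmetric move, and repeat. Lemma~\ref{Lem:Move} supplies a one-parameter subgroup of $H$ for each step.

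For example, in type $(\vec A_5,-1)$ let
\[
M=\HH(U_{1,5}\oplus U_{2,4}\oplus U_{3,3}),\qquad N=\HH(U_{1,4}\oplus U_{1,3}\oplus U_{3,4}).
\]
The non-zero entries of $D$ are $D_{1,5}=D_{2,4}=2$ and $D_{1,4}=D_{2,5}=1$, so $(a,d)=(1,5)$. The pair $(3,3)$ is admissible, but its symmetric shift would lower $r_{1,4}$ by two. This shows why minimality is needed. The smallest admissible rectangle belongs to $(2,4)$, and it leads to
\[
\HH(U_{1,4}\oplus U_{2,5}\oplus U_{3,3})\cong\HH(U_{1,4}\oplus U_{1,4}\oplus U_{3,3}).
\]
In the next step we take $(a,d)=(1,4)$ and $(b,c)=(3,3)$. The rectangle and its mirror image overlap in $(2,4)$, where $D$ equals $2$, and the symmetric shift gives $N$.

\end{document}
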